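\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hp}{\hat\psi}

\begin{document}

\title{A Necessary and Sufficient Condition for Energy Decay of Exponential Time Differencing Runge--Kutta Methods,\\ and Optimal Stabilization of the Classical Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the exponential time differencing Runge--Kutta (ETDRK) methods that decrease the original energy of every gradient flow with $C_L$-Lipschitz nonlinearity at every step size. The criterion is a matrix inequality on the negative real axis. It is necessary and sufficient for each value of the stabilizer $\beta>0$, and it does not require the operators to commute. It contains the sufficient condition of Fu, Shen and Yang, which concerns $\beta\ge C_L$. We use it to determine the smallest admissible stabilizer of four classical schemes. The optimal ratio $\beta/C_L$ is $1/\sqrt2$ for the third-order Cox--Matthews scheme, $0.8712\ldots$ for the fourth-order Cox--Matthews and Hochbruck--Ostermann schemes, and $1.2686\ldots$ for Krogstad's scheme. The last two constants are explicit algebraic numbers. Below each threshold, the energy increases for a scalar equation of Allen--Cahn type.

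\medskip
\noindent\textbf{Keywords:} exponential Runge--Kutta methods; gradient flows; energy decay; optimal stabilization; convex duality

\noindent\textbf{AMS subject classification (2020):} 65M12; 65L06; 35K55; 90C22
\end{abstract}

\section{Introduction}

This paper concerns the time discretization of gradient flows
\begin{equation}\label{gf}
u_t=G(\cL u+f(u))
\end{equation}
in a Hilbert space, where $G\le0$ and $\cL\ge0$ are self-adjoint and $f=\nabla F$ has Lipschitz constant $C_L$. The energy
\begin{equation}\label{energy}
E(u)=\tfrac12\|\cL^{1/2}u\|^2+F(u)
\end{equation}
is nonincreasing along solutions, and one would like a linear scheme to have the same property at every step size. Auxiliary variable methods \cite{SXY} achieve this for a modified energy. Exponential time differencing Runge--Kutta (ETDRK) methods \cite{CM,HO,Kr} can achieve it for \eqref{energy} itself, once a stabilizing term $\beta u$ is added to $\cL u$ and subtracted from $f(u)$.

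Such results were proved at first order in \cite{JLQZ} and at second order in \cite{FY}. Fu, Shen and Yang \cite[Theorem 2.1]{FSY} then showed that an ETDRK scheme decreases the energy if $\beta\ge C_L$ and a matrix $\Delta(z)$ built from its tableau is positive definite for all $z<0$. Liao and Wang \cite{LW} found the same matrix condition independently. Some third-order schemes pass this test. The Cox--Matthews schemes of orders three and four and Krogstad's scheme fail it, and the fourth-order case was left open in \cite{FSY}; see also \cite{TAB}. Other work covers general ETDRK schemes under a step-size restriction \cite{QWZZ,QZZ}, or modified integrating factor schemes of order up to four with a sufficiently large stabilizer \cite{WSZQ}.

All these conditions are sufficient only. They do not decide the behavior of a scheme that fails the test, and they do not determine how much stabilization a given scheme needs. The second question matters because a large stabilizer delays the computed dynamics \cite{FSY}.

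We answer both questions. Theorem~\ref{main} gives a condition on the tableau that is necessary and sufficient for unconditional energy decay, for each value of $\beta/C_L$. Theorem~\ref{sharp} solves this condition exactly for four classical schemes:
\begin{center}
\begin{tabular}{lcl}
\toprule
scheme & order & unconditional decay holds if and only if\\
\midrule
Cox--Matthews (CM3) & 3 & $\beta/C_L\ge 1/\sqrt2$\\
Cox--Matthews (CM4) & 4 & $\beta/C_L\ge 0.8712\ldots$\\
Hochbruck--Ostermann (HO4) & 4 & $\beta/C_L\ge 0.8712\ldots$\\
Krogstad (K4) & 4 & $\beta/C_L\ge 1.2686\ldots$\\
\bottomrule
\end{tabular}
\end{center}
In \cite{FSY} it was inferred from the failure of the test that CM3, CM4 and K4 are not unconditionally energy stable. At $\beta=C_L$ this conclusion is correct for K4 only.

Our method comes from performance estimation in optimization \cite{DT,THG}, where exact interpolation inequalities \cite{Wells,LG} are combined by Lagrange multipliers. That approach has been applied to the difference-of-convex algorithm \cite{AKZ}, which is the large-step limit of the first-order ETD scheme, and to problems containing linear operators \cite{BHG}. Here the coefficients are functions of an unknown operator, and the Lipschitz condition holds in a norm for which this operator need not be self-adjoint. We show that one additional matrix multiplier accounts for this without loss.

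Section~\ref{sec2} fixes the setting and proves the criterion. Section~\ref{sec3} applies it to schemes of orders one to four. Section~\ref{sec4} constructs the examples of energy increase, and Section~\ref{sec5} contains concluding remarks.

\section{Characterization of energy decreasing ETDRK methods}\label{sec2}

\subsection{Gradient flows}

Let $H$ be a real Hilbert space with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$. Let $F:H\to\R$ be a differentiable functional whose gradient satisfies
\[
\|f(u)-f(v)\|\le C_L\|u-v\|,\qquad u,v\in H.
\]
For $\beta>0$ put $L=\beta I+\cL$ and $g(u)=\beta u-f(u)$, so that \eqref{gf} reads $u_t=G(Lu-g(u))$. The energy space $V=D(L^{1/2})$ carries the inner product and norm
\[
\langle u,v\rangle=(L^{1/2}u,L^{1/2}v),\qquad |u|^2=\langle u,u\rangle .
\]
To define functions of $GL$, we assume that it is realized as a nonpositive self-adjoint operator on $V$. Since $\langle GLu,v\rangle=(GLu,Lv)$, this is automatic in finite dimensions. It also holds when $G$ and $\cL$ are functions of one self-adjoint operator. We do not assume that $G$ is invertible or that it commutes with $\cL$.

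With $H=L^2$ and the usual truncation of the potential, this setting includes the periodic Allen--Cahn, Cahn--Hilliard and phase field crystal equations. For the thin film model without slope selection, take the mean-zero functions in $H^1$ with inner product $\int\nabla u\cdot\nabla v$, together with $G=\Delta$ and $\cL=-\epsilon^2\Delta$.

\subsection{ETDRK methods}

An equilibrium-preserving $s$-stage ETDRK scheme with step $\tau$ has the form
\[
v_i=u_n+\tau\sum_{j<i}a_{ij}(\tau GL)\,G\big(Lu_n-g(v_j)\big),\quad 1\le i\le s+1,\qquad u_{n+1}=v_{s+1}.
\]
Let $A(z)$ be the strictly lower triangular matrix of order $s+1$ with entries $-za_{ij}(z)$. We assume that the $a_{ij}$ are real and continuous on $(-\infty,0]$ and that $A$ is bounded there. In the variables
\begin{equation}\label{xyp}
x_j=v_j-u_n,\qquad y_j=L^{-1}g(v_j)-u_n,\qquad p_j=y_j-x_j,
\end{equation}
the scheme becomes
\begin{equation}\label{scheme}
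x=A(Z)y,\qquad Z=\tau GL.
\end{equation}
This form is meaningful for every $u_n\in V$. Note that $-p_j$ is the gradient of $E$ at $v_j$ with respect to $\langle\cdot,\cdot\rangle$.

For $\kappa>0$, we call the scheme \emph{$\kappa$-dissipative} if $E(u_{n+1})\le E(u_n)$ for every gradient flow as above, every $u_n\in V$, every $\tau>0$ and every positive $\beta\ge C_L/\kappa$. Thus \cite[Theorem 2.1]{FSY} is a sufficient condition for $1$-dissipativity.

We call the scheme \emph{nonredundant} if the rows of $A(z_0)$ are pairwise distinct for some $z_0<0$. For analytic coefficients this only says that no stage is repeated.

\subsection{A necessary and sufficient condition}

We use the following known interpolation theorem \cite{Wells,LG}; see also \cite{THG}.

\begin{lemma}\label{wells}
Let $\kappa>0$, and let $(v_j,f_j,F_j)\in H\times H\times\R$ be finitely many triples. There is a functional $F$ with $\kappa$-Lipschitz gradient such that $F(v_j)=F_j$ and $\nabla F(v_j)=f_j$ for all $j$ if and only if, for all $j,k$,
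\begin{equation}\label{interp}
F_j-F_k\ge\tfrac12(f_j+f_k,v_j-v_k)+\tfrac1{4\kappa}\|f_j-f_k\|^2-\tfrac\kappa4\|v_j-v_k\|^2 .
\end{equation}
\end{lemma}

We also use the minimax theorem \cite{Sion} in the following form. Let $\Theta(a,b)$ be continuous, concave in $a$ on a compact convex set, and affine in $b$ on a convex set. If for each $b$ some $a$ satisfies $\Theta(a,b)\ge0$, then a single $a$ does so for all $b$.

A \emph{unit flow} is a family $\lambda_{jk}\ge0$, with $j\ne k$ in $\{1,\dots,s+1\}$, such that
\begin{equation}\label{flow}
\sum_{j\ne k}\lambda_{jk}(e_j-e_k)=e_1-e_{s+1}\qquad\text{for all }e\in\R^{s+1}.
\end{equation}
In other words, one unit is carried from stage $1$ to stage $s+1$. Put $m=s(s+1)$ and define
\[
(Dx)_{jk}=\sqrt{\lambda_{jk}}\,(x_k-x_j),\qquad \sigma=\sqrt{\max\{1-\kappa^2,0\}},
\]
\[
q_{jk}=\tfrac12\langle p_j+p_k,x_k-x_j\rangle+\tfrac1{4\kappa}|p_k-p_j|^2-\tfrac\kappa4|x_k-x_j|^2 ,
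\]
where $p=y-x$. A \emph{contraction} is a matrix $K\in\R^{m\times m}$ of spectral norm at most one. Given $\lambda$ and $K$, set
\begin{equation}\label{Q}
Q(x,y)=\sum_{j\ne k}\lambda_{jk}q_{jk}-\frac1{4\kappa}\,|\sigma Dx-KDy|^2 .
\end{equation}
These formulas are used both for real entries and for entries in $V$. The squared norm of a tuple is the sum of the squared norms of its entries.

\begin{theorem}\label{main}
Let $\kappa>0$. A nonredundant ETDRK scheme is $\kappa$-dissipative if and only if there are a unit flow $\lambda$ and a contraction $K$, both independent of $z$, such that
\begin{equation}\label{crit}
Q(A(z)y,y)\ge0\qquad\text{for all }z<0\text{ and }y\in\R^{s+1}.
\end{equation}
For $\kappa\ge1$ one may take $K=0$. Sufficiency does not require nonredundancy.
\end{theorem}

\begin{proof}
Replacing $(G,\cL,F,\beta)$ by $(\beta G,\cL/\beta,F/\beta,1)$ leaves the scheme unchanged and divides $E$ by $\beta$. So we take $\beta=1$ and $C_L\le\kappa$. For $v\in V$ and $w\in D(L)$ we then have
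\begin{equation}\label{norms}
|v|^2=\|v\|^2+\|\cL^{1/2}v\|^2,\qquad \|Lw\|^2=|w|^2+|\cL^{1/2}w|^2,\qquad (v,Lw)=\langle v,w\rangle .
\end{equation}
Consequently
\begin{equation}\label{resolvent}
\|\cL^{1/2}v\|^2=|v-w|^2+|\cL^{1/2}w|^2-\|v-Lw\|^2 .
\end{equation}

\emph{Step 1: sufficiency.}
By \eqref{xyp}, $y_k-y_j\in D(L)$ and $f(v_k)-f(v_j)=(x_k-x_j)-L(y_k-y_j)$. Add $\frac12\|\cL^{1/2}v_j\|^2-\frac12\|\cL^{1/2}v_k\|^2$ to both sides of \eqref{interp} and use \eqref{norms}. This shows that \eqref{interp} is \emph{equivalent} to
\begin{equation}\label{bjk}
E(v_j)-E(v_k)\ge b_{jk}:=q_{jk}+\frac{|\cL^{1/2}(y_k-y_j)|^2-(1-\kappa^2)\|\cL^{1/2}(x_k-x_j)\|^2}{4\kappa}.
\end{equation}
Summing with the weights $\lambda_{jk}$ gives
\[
E(u_n)-E(u_{n+1})\ge\sum\lambda_{jk}q_{jk}+\frac{|\cL^{1/2}Dy|^2-\|\cL^{1/2}\sigma Dx\|^2}{4\kappa}.
\]
Apply \eqref{resolvent} with $v=\sigma Dx$ and $w=KDy$. Since $K$ is a scalar matrix of norm at most one,
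\[
\|\cL^{1/2}\sigma Dx\|^2\le|\sigma Dx-KDy|^2+|\cL^{1/2}Dy|^2 .
\]
Hence $E(u_n)-E(u_{n+1})\ge Q(A(Z)y,y)$. Condition \eqref{crit} extends to $z=0$ by continuity, so the right side is nonnegative by the spectral theorem for $Z$ on $V$.

\emph{Step 2: realization of arbitrary data.}
Suppose from now on that the scheme is nonredundant and $\kappa$-dissipative. A \emph{configuration} consists of a finite-dimensional Euclidean space $(V,\langle\cdot,\cdot\rangle)$, symmetric operators $Z<0$ and $\cL\ge0$ on it, and an arbitrary $y\in V^{s+1}$. Given these, define
\[
x=A(Z)y,\quad L=I+\cL,\quad (u,v)=\langle L^{-1}u,v\rangle,\quad G=ZL^{-1},
\]
and define $b\in\R^m$ by the formula in \eqref{bjk}. The operators $G<0$ and $\cL\ge0$ are self-adjoint for $(\cdot,\cdot)$. The set $\mathcal B$ of all vectors $b$ obtained in this way is a convex cone, because we can rescale $y$ and form orthogonal sums of configurations.

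Suppose that $e\in\R^{s+1}$ satisfies $e_j-e_k\ge b_{jk}$ for all $j\ne k$. By the equivalence in Step 1, the triples
\[
v_j=x_j,\qquad f_j=x_j-Ly_j,\qquad F_j=e_j-\tfrac12(\cL x_j,x_j)
\]
satisfy \eqref{interp}. Let $F$ interpolate them. By induction on $j$, the scheme with $\tau=1$ and $u_n=0$ has stages $x_j$, and their energies are $e_j$. Therefore
\begin{equation}\label{impl}
b\in\mathcal B\ \text{ and }\ e_j-e_k\ge b_{jk}\ \text{ for all }j\ne k\quad\Longrightarrow\quad e_1\ge e_{s+1}.
\end{equation}

\emph{Step 3: the flow.}
We first show that all the constraints in \eqref{impl} can hold strictly. Take $V=\R^s$, $\cL=0$, $Z=z_0I$, $u_n=0$, and initially $F=0$. Let $j\le s$, and suppose that $x_1,\dots,x_j$ are distinct and $y_1,\dots,y_{j-1}$ are linearly independent. Add to $F$ a smooth function, supported near $x_j$ and small in $C^2$, so that $y_j=x_j-f(x_j)$ is independent of $y_1,\dots,y_{j-1}$. This does not change $x_1,\dots,x_j$. Since the rows of $A(z_0)$ are distinct, $x_{j+1}$ differs from all earlier stages. After $s$ steps we have distinct stages and an $f$ with Lipschitz constant at most $\kappa/2$. For $v_j\ne v_k$, the right side of \eqref{interp} is strictly decreasing in $\kappa$. Thus all inequalities \eqref{bjk} are strict.

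This is Slater's condition for minimizing $e_1-e_{s+1}$ over the convex set $\R^{s+1}\times\mathcal B$ under the constraints in \eqref{impl}. So there are multipliers $\lambda_{jk}\ge0$ with
\[
e_1-e_{s+1}+\sum\lambda_{jk}(b_{jk}-e_j+e_k)\ge0\qquad\text{for all }e\in\R^{s+1},\ b\in\mathcal B.
\]
As $e$ is arbitrary, $\lambda$ is a unit flow, and
\begin{equation}\label{dual}
\sum\lambda_{jk}b_{jk}\ge0\qquad\text{for every configuration.}
\end{equation}
If $\kappa\ge1$, the choice $V=\R$, $\cL=0$ gives \eqref{crit} with $K=0$.

\emph{Step 4: the contraction.}
Let $\kappa<1$, and fix the Euclidean space $V$, the operator $Z$ and the tuple $y$. For $w\in V^m$ with $|w|\le|\sigma Dx|$ and for symmetric $\cL\ge0$, put
\[
\Theta(w,\cL)=4\kappa\sum\lambda_{jk}q_{jk}-|\sigma Dx-w|^2+\langle\cL Dy,Dy\rangle-\langle\cL w,w\rangle .
\]
This function is concave in $w$ and affine in $\cL$. At the admissible point $w=L^{-1}\sigma Dx$, it equals $4\kappa\sum\lambda_{jk}b_{jk}\ge0$, by \eqref{resolvent} and \eqref{dual}. By the minimax theorem, a single $w$ satisfies $\Theta(w,\cL)\ge0$ for all $\cL\ge0$. Taking for $\cL$ large multiples of rank-one projections gives
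\[
\sum_{i=1}^m\langle w_i,v\rangle^2\le\sum_{i=1}^m\langle(Dy)_i,v\rangle^2\qquad\text{for all }v\in V.
\]
Thus $(\langle(Dy)_i,v\rangle)_i\mapsto(\langle w_i,v\rangle)_i$ is a well-defined linear map of norm at most one on a subspace of $\R^m$. Extending it by zero on the orthogonal complement, we obtain a contraction $K$ with $w=KDy$. The inequality $\Theta(w,0)\ge0$ now says that $Q(A(Z)y,y)\ge0$ for this $K$.

It remains to make $K$ independent of the data. Take finitely many pairs $(z_i,y^{(i)})$ in $(-\infty,0)\times\R^{s+1}$ and weights $t_i\ge0$. The preceding paragraph, with $Z=\operatorname{diag}(z_i)$ and $y=(\sqrt{t_i}\,y^{(i)})_i$, provides a contraction for which
\[
\sum_i t_i\,Q(A(z_i)y^{(i)},y^{(i)})\ge0 .
\]
This sum is concave in $K$ and linear in the weights. By the minimax theorem, one contraction satisfies \eqref{crit} at all the chosen pairs. The set of contractions is compact and each pair imposes a closed condition, so one contraction satisfies \eqref{crit} at every pair.
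\end{proof}

\begin{remark}
The theorem of \cite{FSY} is recovered by taking $\kappa=1$, $K=0$ and $\lambda_{j,j+1}=1$, with all other weights zero. Let $P=(a_{i+1,j})_{i,j\le s}$ be invertible, let $E_L$ be the lower triangular matrix of ones, and put $\delta_j=x_{j+1}-x_j$. Then $(y_1,\dots,y_s)^T=-z^{-1}P^{-1}E_L\delta$, and
\[
Q=\sum_{j=1}^sy_j\delta_j-\tfrac12x_{s+1}^2+\tfrac14\sum_{j=1}^s(y_{j+1}-y_j)^2
=-\frac{\delta^T\Delta(z)\delta}{z}+\tfrac14\sum_{j=1}^s(y_{j+1}-y_j)^2 ,
\]
where $\Delta(z)=zE_L+P^{-1}E_L-\frac z2I$. The condition $\Delta(z)>0$ of \cite{FSY} therefore uses one particular flow and discards the last sum.
\end{remark}

\begin{remark}
The proof of necessity uses only finite-dimensional problems with $G<0$. A strict energy increase persists when $\cL$ is replaced by $\cL+\varepsilon I$ for small $\varepsilon>0$. Hence the criterion is unchanged if $G$ and $\cL$ are required to be definite.
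\end{remark}

The next lemma reduces the verification of \eqref{crit} to constant tableaux. For fixed $\kappa$, $\lambda$ and $K$, call a strictly lower triangular matrix $A$ \emph{admissible} if $Q(Ay,y)\ge0$ for all $y\in\R^{s+1}$.

\begin{lemma}\label{convex}
The admissible matrices form a convex set containing $0$.
\end{lemma}

\begin{proof}
By \eqref{flow} and $x_1=0$, the part of $Q(x,y)$ that is quadratic in $x$ equals
\[
-\tfrac12x_{s+1}^2+\frac{1-\kappa^2-\sigma^2}{4\kappa}|Dx|^2\le0 .
\]
So $Q(Ay,y)$ is concave in $A$. Moreover, $4\kappa Q(0,y)=|Dy|^2-|KDy|^2\ge0$.
\end{proof}

\section{Optimal stabilizers of classical ETDRK schemes}\label{sec3}

For $k\ge1$ write
\[
\phi_k(z)=\int_0^1e^{z\theta}\frac{(1-\theta)^{k-1}}{(k-1)!}\,d\theta,\qquad
\psi_k=-z\phi_k(z),\qquad \hp_k=-\tfrac z2\phi_k(\tfrac z2).
\]
All schemes below are given in the form \eqref{scheme}.

\subsection{First- and second-order schemes}

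We begin with a simple illustration. The ETD1 scheme is $x_2=\psi_1y_1$, and ETDRK2 adds the stage $x_3=x_2+\psi_2(y_2-y_1)$.

\begin{corollary}
ETD1 and ETDRK2 are $\kappa$-dissipative if and only if $\kappa\le2$.
\end{corollary}

\begin{proof}
Take $\kappa=2$, $K=0$ and $\lambda_{j,j+1}=1$. Since $0<\psi_2<\psi_1<1$, Lemma~\ref{convex} allows us to replace $A$ by $A/\psi_1$. Then $x_2=p_1$ and $x_3-x_2=cp_2$ with $c=\psi_2/\psi_1\in(0,1)$. Hence
\[
8q_{12}=(p_1+p_2)^2\ge0,\qquad 8q_{23}=8c(1-c)p_2^2+(p_3+(2c-1)p_2)^2\ge0 .
\]
Conversely, for $u_t=-\kappa u$ and $\beta=1$ we have $u_{n+1}\to(1-\kappa)^su_n$ as $\tau\to\infty$. The energy therefore increases for large $\tau$ if $\kappa>2$ and $u_n\ne0$.
\end{proof}

\subsection{Third- and fourth-order schemes}

The schemes CM3, CM4 \cite{CM}, K4 \cite{Kr} and HO4 \cite{HO} all start with $x_2=\hp_1y_1$. Put
\[
T(v,w)=(\psi_1-3\psi_2+4\psi_3)y_1+(4\psi_2-8\psi_3)v+(4\psi_3-\psi_2)w
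\]
and $\gamma=\hp_2-\psi_3+\frac14\psi_2-\hp_3$. The remaining stages are
\begin{align*}
\text{CM3:}\quad&x_3=\psi_1(2y_2-y_1),\qquad x_4=T(y_2,y_3);\\
\text{CM4:}\quad&x_3=\hp_1y_2,\qquad x_4=\psi_1y_1+2\hp_1(y_3-y_1),\qquad x_5=T(\tfrac{y_2+y_3}2,y_4);\\
\text{K4:}\quad&x_3=\hp_1y_1+2\hp_2(y_2-y_1),\quad x_4=\psi_1y_1+2\psi_2(y_3-y_1),\quad x_5=T(\tfrac{y_2+y_3}2,y_4);\\
\text{HO4:}\quad&x_3=\hp_1y_1+2\hp_2(y_2-y_1),\quad x_4=\psi_1y_1+\psi_2(y_2+y_3-2y_1),\\
&x_5=\hp_1y_1+\gamma(y_2+y_3-2y_1)+(\tfrac12\hp_2-\gamma)(y_4-y_1),\qquad x_6=T(y_5,y_4).
\end{align*}
HO4 is the five-stage scheme that retains order four on stiff parabolic problems \cite{HO}.

The polynomials
\begin{align*}
\pi_1(\kappa)&=4\kappa^7+8\kappa^6-24\kappa^5-76\kappa^4-29\kappa^3+76\kappa^2+72\kappa+12,\\
\pi_2(\kappa)&=-4\kappa^4-10\kappa^3-3\kappa^2+8\kappa+2
\end{align*}
are strictly decreasing on $[1.1,1.2]$ and $[0.7,0.8]$, respectively. Their roots in these intervals satisfy
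\begin{equation}\label{roots}
1.14775<\kappa_1<1.14776,\qquad 0.78825<\kappa_2<0.78826 .
\end{equation}

\begin{theorem}\label{sharp}
Let $\kappa_*=\sqrt2$ for CM3, $\kappa_*=\kappa_1$ for CM4 and HO4, and $\kappa_*=\kappa_2$ for K4. Let $\beta,C_L>0$.
\begin{enumerate}
\item[(i)] If $\beta\ge C_L/\kappa_*$, then $E(u_{n+1})\le E(u_n)$ for every gradient flow of Section~\ref{sec2}, every $u_n\in V$ and every $\tau>0$.
\item[(ii)] If $\beta<C_L/\kappa_*$, there is a $C_L$-Lipschitz function $f:\R\to\R$ with coercive potential for which the following holds. Applied to the periodic problem $u_t=\epsilon^2\Delta u-f(u)$ with $u_0=0$, the scheme gives $E(u_1)>E(u_0)$ for all sufficiently large $\tau$.
\end{enumerate}
\end{theorem}

The rest of this section proves (i). We enclose the curve $A(z)$ in a polytope, choose multipliers that are exact in the limit $z\to-\infty$, and check the vertices.

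\subsection{Reduction to finitely many tableaux}

Each of the four tableaux is linear in $\psi=(\psi_1,\psi_2,\psi_3,\hp_1,\hp_2,\hp_3)$. We call a point of $\R^6$ admissible if the corresponding tableau is admissible. Define
\begin{align*}
U_0&=(1,1,\tfrac12,1,1,\tfrac12),&U_1&=(1,\tfrac56,\tfrac13,1,\tfrac23,\tfrac16),&U_2&=(1,\tfrac56,\tfrac7{18},1,\tfrac23,\tfrac7{18}),\\
W_0&=(1,\tfrac12,\tfrac16,\tfrac12,0,\tfrac16),&W_1&=(1,\tfrac12,\tfrac16,\tfrac12,\tfrac14,\tfrac16),&W_2&=(1,\tfrac12,\tfrac16,\tfrac12,\tfrac14,\tfrac1{12}).
\end{align*}
Note that $\psi(z)\to U_0$ as $z\to-\infty$.

\begin{lemma}\label{hull}
Let $z<0$ and $\rho=e^{z/2}$. There are $U\in\operatorname{conv}\{U_0,U_1,U_2\}$ and $W\in\operatorname{conv}\{W_0,W_1,W_2\}$ such that
\[
\psi(z)=\rho^2\cdot0+2\rho(1-\rho)W+(1-\rho)^2U .
\]
Moreover, $\psi(z)$ is a convex combination of $0$, $U$, $\frac34W$ and $\frac14(W+3U)$.
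\end{lemma}

\begin{proof}
We have $\psi(z)=-z\int_0^1e^{z\theta}k(\theta)\,d\theta$, where
\[
k(\theta)=\big(1,\ 1-\theta,\ \tfrac12(1-\theta)^2,\ 1-\iota,\ (1-2\theta)_+,\ \tfrac12(1-2\theta)_+^2\big)
\]
and $\iota$ is the indicator of $\theta>\frac12$. With $\omega=(2\theta-1)_+$, comparison of components gives
\begin{align*}
k={}&(1-6\theta+4\iota)U_0+(6\theta-9\theta^2)U_1+(9\theta^2-6\iota)U_2\\
&+(2\iota-4\omega)W_0+(4\omega-6\omega^2)W_1+6\omega^2W_2 .
\end{align*}
The last coefficient is nonnegative. The first five are the derivatives of orders $l=3,1,2,1,1$, respectively, of
\[
\tfrac1{12}(2\theta^3-3\theta^4+\omega^3),\quad 3\theta^2(1-\theta),\quad\tfrac34(\theta^4-\omega^2),\quad\omega(1-\omega),\quad\omega^2(1-\omega).
\]
These functions are nonnegative on $[0,1]$: the first is symmetric about $\frac12$, and for the third we use $\theta^2\ge\omega$. Each of them, say $J$, vanishes at both endpoints together with its derivatives of order less than $l$. Thus
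\[
\int_0^1e^{z\theta}J^{(l)}\,d\theta=(-z)^l\int_0^1e^{z\theta}J\,d\theta\ge0 .
\]
So all six integrated coefficients are nonnegative. The coefficients of the $U_i$ sum to $1-2\iota$, and those of the $W_i$ sum to $2\iota$. Their integrals against $-ze^{z\theta}$ are $(1-\rho)^2$ and $2\rho(1-\rho)$, which proves the first claim.

For the second, put $t=2\rho(1-\rho)/\big(3\rho^2+\frac13(1-\rho)^2\big)\in(0,1]$. Then
\[
\psi(z)=t\Big[4\rho^2\,\frac{3W}4+\frac43(1-\rho)^2\,\frac{W+3U}4\Big]+(1-t)\big[\rho^2\cdot0+(1-\rho)^2U\big],
\]
and the four weights sum to one.
\end{proof}

\subsection{The multipliers and the stiff limit}\label{stiff}

Let $r=3$ for CM3 and $r=4$ for the other schemes. Put
\[
\nu=\frac1{1+\kappa},\qquad\mu=\frac1{2+\kappa},\qquad N=1+4\kappa+2\kappa^2,\qquad\Gamma=2-\nu^2=\nu^2N .
\]
The \emph{basic flow} has the nonzero weights
\begin{equation}\label{basic}
\lambda_{12}=1+\nu,\quad\lambda_{21}=\nu,\quad\lambda_{r-1,r}=\lambda_{r,s+1}=1-\mu,\quad\lambda_{r-1,s+1}=\mu,
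\end{equation}
together with $\lambda_{23}=1$ when $r=4$.

With $X_{jk}=p_k-p_j+\kappa(x_k-x_j)$, expansion of $q_{jk}$ gives
\begin{align}
2q_{jk}&=2p_j(x_k-x_j)-\kappa(x_k-x_j)^2+\tfrac1{2\kappa}X_{jk}^2,\notag\\
2(q_{ik}-q_{ij}-q_{jk})&=X_{ij}\big(\tfrac1\kappa X_{jk}-2(x_k-x_j)\big).\label{three}
\end{align}
Write $\delta_j=x_{j+1}-x_j$ for $j<r$, $\delta_r=x_{s+1}-x_r$, and $X_j=X_{j-1,j}$. For the basic flow, these identities yield
\[
2\sum\lambda_{jk}q_{jk}=\cM+\tfrac1{2\kappa}(X_{r,s+1}+\mu X_r)^2,
\]
where
\begin{equation}\label{M}
\cM=\sum_{j=1}^r(2p_j\delta_j-\kappa\delta_j^2)+\frac1{2\kappa}\sum_{j=2}^rX_j^2
+\nu X_2\Big(\frac{X_2}\kappa-2\delta_1\Big)-\mu X_r\Big(\frac{\mu X_r}{2\kappa}+2\delta_r\Big).
\end{equation}

At $\psi=U_0$ we have $\delta_1=p_1$ and $\delta_r=p_r$. For CM3 also $\delta_2=2p_2$. For the other schemes, write $\kappa\delta_2-p_2=\alpha_1p_2$ and $\kappa\delta_3-p_3=\alpha_2p_2+\alpha_3p_3$, where
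\[
\begin{array}{c|ccc}
&\delta_2&\delta_3&(\alpha_1,\alpha_2,\alpha_3)\\\hline
\text{CM4}&p_2&p_2+2p_3&(\kappa-1,\ \kappa,\ 2\kappa-1)\\
\text{K4}&2p_2&2p_2+2p_3&(2\kappa-1,\ 2\kappa,\ 2\kappa-1)\\
\text{HO4}&2p_2&p_2+p_3&(2\kappa-1,\ \kappa,\ \kappa-1)
\end{array}
\]
Put $h=\kappa\delta_{r-1}-p_{r-1}$ and
\[
S=\begin{cases}\Gamma p_2^2-h^2/\Gamma,&r=3,\\[2pt]
(\Gamma-\alpha_1^2)p_2^2+\frac12(p_3+\alpha_1p_2)^2+p_3^2-h^2/\Gamma,&r=4.\end{cases}
\]
For $\kappa$ near $\kappa_*$, define the \emph{extremal data} by
\begin{equation}\label{ext}
p_1=\nu,\qquad p_2=1,\qquad p_3=\frac{2\alpha_2\alpha_3-\alpha_1\Gamma}{3\Gamma-2\alpha_3^2}\ \ (\text{if }r=4),\qquad p_r=-\frac hN .
\end{equation}
A superscript $*$ denotes the value of a quantity at $\psi=U_0$, $\kappa=\kappa_*$ and the data \eqref{ext}.

\begin{lemma}\label{limit}
Let $\psi=U_0$. For $\kappa=\kappa_*$, the form $\cM$ is positive semidefinite and vanishes at the extremal data. For $\kappa>\kappa_*$ sufficiently close to $\kappa_*$, we have $S<0$ at the extremal data.
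\end{lemma}

\begin{proof}
Here $X_2=p_2+(\kappa-1)p_1$ and $X_r=p_r+h$. Completing squares gives
\begin{align*}
\kappa(2-\kappa)p_1^2+\tfrac{1+2\nu}2X_2^2-2\kappa\nu X_2p_1&=(\Gamma-1)p_2^2+\tfrac{3-\kappa^2}2(p_1-\nu p_2)^2,\\
\kappa(2-\kappa)p_r^2+\tfrac{1-\mu^2}2X_r^2-2\kappa\mu X_rp_r-h^2&=-h^2/\Gamma+\tfrac{3-\kappa^2}2\mu^2N(p_r+h/N)^2 .
\end{align*}
Together with $\kappa(2p\delta-\kappa\delta^2)=p^2-(\kappa\delta-p)^2$, these identities show that
\begin{equation}\label{sos}
\kappa\cM=S+\tfrac{3-\kappa^2}2\big[(p_1-\nu p_2)^2+\mu^2N(p_r+h/N)^2\big].
\end{equation}
For CM3, the coefficient of $p_2^2$ in $S$ has, near $\sqrt2$, the sign of
\[
\Gamma-(2\kappa-1)=\nu^2(1+2\kappa)(2-\kappa^2).
\]
For $r=4$, the coefficient $\frac32-\alpha_3^2/\Gamma$ of $p_3^2$ is positive near $\kappa_*$, and the value of $p_3$ in \eqref{ext} minimizes $S$ when $p_2=1$. The minimum has the sign of
\[
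2\Gamma\det S=\Gamma(3\Gamma-2\alpha_1^2-2\alpha_3^2)-(3\alpha_2+\alpha_1\alpha_3)(\alpha_2-\alpha_1\alpha_3).
\]
This expression is symmetric in $\alpha_1$ and $\alpha_3$. It equals $\kappa\nu^4\pi_1(\kappa)$ for both CM4 and HO4. For K4 it equals $\nu^2\pi_2(\kappa)\big(\Gamma+2\kappa-(2\kappa-1)^2\big)$, whose last factor is positive near $\kappa_2$. In every case the sign passes from positive to negative at $\kappa_*$. Since $\kappa_*^2<3$, both claims follow.
\end{proof}

We now fix $\kappa=\kappa_*$ and choose the multipliers. As coordinates we use
\[
d_1=y_1,\qquad d_j=y_j-y_{j-1}\quad(2\le j\le r),\qquad d_5=y_5-y_2\quad\text{(for HO4 only)}.
\]
In each case we will have
\begin{equation}\label{MR}
2Q=\cM+\cR+\tfrac1{2\kappa}(X_{r,s+1}+\mu X_r)^2,
\end{equation}
where $\cM+\cR$ is a quadratic form in $d=(d_1,\dots,d_s)$.

\emph{CM3 and CM4.} Use the basic flow and $K=0$. Then $\cR=0$.

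\emph{HO4.} Take $K=0$, and replace the weight $\lambda_{23}=1$ of the basic flow by
\[
\lambda_{25}=1+\eta,\qquad\lambda_{52}=\eta,\qquad\lambda_{53}=1 .
\]
With $\zeta=x_5-x_2$, identity \eqref{three} gives
\begin{equation}\label{RHO}
\cR=X_{25}\Big[(1+\eta)\Big(\frac{X_{25}}\kappa-2\zeta\Big)-\frac{X_3}\kappa+2\delta_2\Big],\qquad X_{25}=d_5+(\kappa-1)\zeta .
\end{equation}
Complete the extremal data by $d_5^*=(1-\kappa)\zeta^*$, and choose
\[
\eta=\frac{\delta_2^*-X_3^*/(2\kappa)}{\zeta^*}-1\approx0.2470>0 .
\]
Both factors in \eqref{RHO} then vanish at $\psi=U_0$, $d=d^*$.

\emph{K4.} Use the basic flow. Since $\kappa<1$, we also need to choose $K$. Define $\chi\in\R^5$ by $\chi_1=0$ and the successive differences
\[
(\chi_{j+1}-\chi_j)_{j=1}^4=(\nu d_2,\ 2d_2,\ k_3d_4,\ k_4d_4),
\]
where $k_3=\delta_3^*/d_4^*\approx1.2686$ and $k_4=\delta_4^*/d_4^*\approx-0.1664$. Then
\[
\sigma^2|D\chi|^2\le1.77d_2^2+0.57d_4^2\le(1+2\nu)d_2^2+(1-\mu)d_4^2\le|Dy|^2 .
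\]
Hence there is a contraction with $KDy=\sigma D\chi$ for all $y$. With $\varepsilon_j=\delta_j-(\chi_{j+1}-\chi_j)$, it gives
\begin{equation}\label{RK}
\cR=-\frac{1-\kappa^2}{2\kappa}\big[(1+2\nu)\varepsilon_1^2+\varepsilon_2^2+\varepsilon_3^2+\varepsilon_4^2+2\mu\varepsilon_3\varepsilon_4\big].
\end{equation}
Every $\varepsilon_j$ vanishes at $\psi=U_0$, $d=d^*$.

\subsection{Verification at the vertices}

\begin{proof}[Proof of Theorem~\ref{sharp}(i)]
Write $\cM+\cR=d^TM(\psi)d$ with $M(\psi)$ symmetric. By Theorem~\ref{main}, Lemmas~\ref{convex} and \ref{hull}, and \eqref{MR}, it suffices to show that $M\ge0$ at the following points:
\begin{itemize}
\item $U_i$ and $W_i$ for the three fourth-order schemes;
\item $U_i$, $\frac34W_0$ and $\frac14(W_0+3U_i)$ for CM3.
\end{itemize}
Here $i=0,1,2$. The three points $W_i$ give the same tableau for CM3, and likewise for CM4. For K4, the points $W_1$ and $W_2$ give the same tableau.

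Consider $U_0$ first. For CM3 and CM4, Lemma~\ref{limit} gives $M(U_0)\ge0$. For K4 and HO4, it shows that $d^*$ lies in the kernel of $\cM$. The form $\cR$ is a sum of products of two linear forms that both vanish at $d^*$. Hence $M(U_0)d^*=0$ exactly. Since $d_2^*=1$, it suffices to show that $M(U_0)$ is positive definite after its second row and column are deleted. We mark this submatrix by $U_0'$.

Only strict inequalities for finitely many constant matrices remain. Their entries are the rational functions of $\kappa_*$ obtained by inserting the stages into \eqref{M}, \eqref{RHO} and \eqref{RK}. Evaluation with $\kappa_*=\sqrt2$ or \eqref{roots} gives Table~\ref{tab}, in which each entry of the integer matrix $\widetilde M$ differs from that of $1000M$ by less than $1$. The matrices have order at most five, so $\|1000M-\widetilde M\|_2<5$.

The last column is a lower bound for all pivots in Gaussian elimination of $\widetilde M-10I$ without row exchanges. All pivots are positive. Therefore $\widetilde M>10I$, and $1000M>5I$ in every listed case.
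\end{proof}

\begin{table}[htbp]
\centering\footnotesize
\setlength{\tabcolsep}{4pt}
\begin{tabular}{lllr}
\toprule
scheme&point&upper triangle of $\widetilde M$, row by row&pivots $\ge$\\
\midrule
CM3&$U_1$&$354,-146,0;\ \ 300,-354;\ \ 677$&110\\
&$U_2$&$354,-146,0;\ \ 259,-298;\ \ 607$&120\\
&$3W_0/4$&$796,314,76;\ \ 700,-348;\ \ 478$&200\\
&$(W_0+3U_0)/4$&$499,-77,5;\ \ 266,-286;\ \ 556$&210\\
&$(W_0+3U_1)/4$&$499,-79,10;\ \ 301,-358;\ \ 667$&190\\
&$(W_0+3U_2)/4$&$499,-76,8;\ \ 244,-329;\ \ 667$&170\\
\midrule
CM4&$U_1$&$733,-341,0,0;\ \ 1512,-197,-556;\ \ 869,-558;\ \ 787$&50\\
&$U_2$&$733,-341,0,0;\ \ 1495,-251,-543;\ \ 869,-503;\ \ 779$&90\\
&$W_0$&$898,298,442,25;\ \ 1748,386,-57;\ \ 1056,-195;\ \ 587$&520\\
\midrule
K4&$U_0'$&$1000,0,0;\ \ 1632,-356;\ \ 589$&500\\
&$U_1$&$1000,-559,0,0;\ \ 2473,-487,-375;\ \ 1605,-217;\ \ 649$&510\\
&$U_2$&$1000,-559,0,0;\ \ 2491,-526,-403;\ \ 1605,-178;\ \ 686$&540\\
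&$W_0$&$999,219,501,86;\ \ 1195,917,82;\ \ 1384,-98;\ \ 404$&310\\
&$W_1$&$999,220,501,86;\ \ 1676,350,-4;\ \ 1384,-98;\ \ 404$&360\\
\midrule
HO4&$U_0'$&$733,0,0,0;\ \ 1146,-48,-979;\ \ 587,-272;\ \ 1086$&60\\
&$U_1$&$733,-341,0,0,0;\ 1619,-268,-374,406;\ 1017,83,-458;\ 786,118;\ 576$&220\\
&$U_2$&$733,-341,0,0,0;\ 1617,-299,-359,812;\ 1187,114,-741;\ 759,-289;\ 1030$&260\\
&$W_0$&$898,264,473,25,-16;\ 1671,816,-17,323;\ 706,-69,137;\ 572,101;\ 576$&150\\
&$W_1$&$898,298,473,25,-16;\ 1761,353,-56,399;\ 684,-64,1;\ 585,237;\ 576$&350\\
&$W_2$&$898,298,473,25,-16;\ 1761,344,-57,308;\ 684,-55,1;\ 587,327;\ 576$&300\\
\bottomrule
\end{tabular}
\caption{The matrices $\widetilde M\approx1000M$ in the coordinates $d$, with lower bounds for the pivots of $\widetilde M-10I$.}\label{tab}
\end{table}

\section{Energy increase below the thresholds}\label{sec4}

The extremal data \eqref{ext} can be realized by a potential in one real variable. This is why the thresholds are sharp already for scalar pointwise nonlinearities.

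\begin{proof}[Proof of Theorem~\ref{sharp}(ii)]
Take $\psi=U_0$ and the data \eqref{ext}, and put $\ell_j=X_{j+1}/(2\kappa)$ for $1\le j<r$. Since $N-1=2\kappa(2+\kappa)$, we have
\[
\ell_1=\delta_1=\nu,\qquad\ell_{r-1}=-(2+\kappa)p_r .
\]
At $\kappa=\kappa_*$ the other quantities are, to the digits shown,
\[
\begin{array}{c|rrcccc}
&p_3&p_4&\delta_2&\ell_2&\delta_3&\ell_3\\\hline
\text{CM3}&-0.1716&&2&0.586&&\\
\text{CM4}&1.3600&-0.3537&1&0.657&3.720&1.113\\
\text{K4}&0.1922&-0.3127&2&0.488&2.384&0.872\\
\text{HO4}&-0.3715&-0.1329&2&0.403&0.629&0.418
\end{array}
\]
By continuity and Lemma~\ref{limit}, we can choose $\kappa\in(\kappa_*,C_L/\beta)$ such that $p_r<0$, $S<0$, and $0<\ell_j\le\delta_j$ for all $j<r$.

Define $\Phi\in C^{1,1}(\R)$ by $\Phi(0)=0$, $\Phi'(0)=-p_1$ and
\[
\Phi''=-\kappa\ \text{ on }\ \bigcup_{j=1}^{r-1}[x_{j+1}-\ell_j,\,x_{j+1}],\qquad\Phi''=\kappa\ \text{ elsewhere}.
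\]
This function is coercive. Since $\kappa\delta_j-2\kappa\ell_j=p_j-p_{j+1}$, we have $\Phi'(x_j)=-p_j$ for $j\le r$. A second integration gives
\[
\Phi(x_j)-\Phi(x_{j+1})=p_j\delta_j-\tfrac\kappa2\delta_j^2+\kappa\ell_j^2,\qquad j<r .
\]
The point $x_{s+1}=x_r+p_r$ lies in $[x_r-\ell_{r-1},x_r]$, so
\[
\Phi(x_r)-\Phi(x_{s+1})=(1+\tfrac\kappa2)p_r^2 .
\]
Add these identities, and use
\[
\kappa(2+\kappa)\nu^2=\Gamma-1,\qquad \tfrac12X_r^2+\kappa(2+\kappa)p_r^2=(1-1/\Gamma)h^2 .
\]
The result is
\begin{equation}\label{increase}
2\kappa\big(\Phi(0)-\Phi(x_{s+1})\big)=S<0 .
\end{equation}

Now take $f=\beta\Phi'$, whose Lipschitz constant is $\beta\kappa<C_L$. Starting from $u_0=0$, all stages are constant in space, and $Z$ acts on them as the number $-\tau\beta$. As $\tau\to\infty$ we have $\psi(-\tau\beta)\to U_0$. By continuity of $f$, the numerical solution $u_1$ tends to $x_{s+1}$. For HO4 this uses that the fifth stage has weight zero in the output at $U_0$. By \eqref{increase}, $E(u_1)>E(u_0)$ for all sufficiently large $\tau$.
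\end{proof}

\section{Concluding remarks}\label{sec5}

For each ratio $\beta/C_L$, unconditional energy decay of a nonredundant ETDRK scheme is equivalent to the matrix condition \eqref{crit}. For the four classical schemes treated here, the optimal ratio is determined by the limit $z\to-\infty$ and by a scalar example. Two questions remain.
\begin{itemize}
\item For a general tableau, the necessity proof uses potentials of several variables. We do not know whether scalar pointwise potentials always give the same threshold, as they do in Theorem~\ref{sharp}.
\item The thresholds are optimal over all nonlinearities with a given Lipschitz constant. A particular potential, such as the truncated double well, may allow a smaller stabilizer.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{AKZ} H. Abbaszadehpeivasti, E. de Klerk and M. Zamani, On the rate of convergence of the difference-of-convex algorithm (DCA), arXiv:2109.13566.
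\bibitem{BHG} N. Bousselmi, J. M. Hendrickx and F. Glineur, Interpolation conditions for linear operators and applications to performance estimation problems, arXiv:2302.08781.
\bibitem{CM} S. M. Cox and P. C. Matthews, Exponential time differencing for stiff systems, J. Comput. Phys. 176 (2002), 430--455.
\bibitem{DT} Y. Drori and M. Teboulle, Performance of first-order methods for smooth convex minimization: a novel approach, Math. Program. 145 (2014), 451--482.
\bibitem{FSY} Z. Fu, J. Shen and J. Yang, Higher-order energy-decreasing exponential time differencing Runge--Kutta methods for gradient flows, arXiv:2402.15142.
\bibitem{FY} Z. Fu and J. Yang, Energy-decreasing exponential time differencing Runge--Kutta methods for phase-field models, J. Comput. Phys. 454 (2022), 110943.
\bibitem{HO} M. Hochbruck and A. Ostermann, Explicit exponential Runge--Kutta methods for semilinear parabolic problems, SIAM J. Numer. Anal. 43 (2005), 1069--1090.
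\bibitem{JLQZ} L. Ju, X. Li, Z. Qiao and H. Zhang, Energy stability and error estimates of exponential time differencing schemes for the epitaxial growth model without slope selection, Math. Comp. 87 (2018), 1859--1885.
\bibitem{Kr} S. Krogstad, Generalized integrating factor methods for stiff PDEs, J. Comput. Phys. 203 (2005), 72--88.
\bibitem{LG} E. Le Gruyer, Minimal Lipschitz extensions to differentiable functions defined on a Hilbert space, Geom. Funct. Anal. 19 (2009), 1101--1118.
\bibitem{LW} H.-L. Liao and X. Wang, Average energy dissipation rates of explicit exponential Runge--Kutta methods for gradient flow problems, arXiv:2404.14893.
\bibitem{QWZZ} C. Quan, X. Wang, P. Zheng and Z. Zhou, Maximum bound principle and original energy dissipation of arbitrarily high-order rescaled exponential time differencing Runge--Kutta schemes for Allen--Cahn equations, arXiv:2404.19188.
\bibitem{QZZ} C. Quan, P. Zheng and Z. Zhou, A unified framework for original energy dissipation of equilibrium-preserving exponential Runge--Kutta methods for $L^2$ gradient flows, arXiv:2610.11532.
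\bibitem{SXY} J. Shen, J. Xu and J. Yang, A new class of efficient and robust energy stable schemes for gradient flows, SIAM Rev. 61 (2019), 474--506.
\bibitem{Sion} M. Sion, On general minimax theorems, Pacific J. Math. 8 (1958), 171--176.
\bibitem{TAB} Z. Tan, T. D. Aslam and A. L. Bertozzi, Fully explicit stabilized Runge--Kutta methods for Allen--Cahn and Cahn--Hilliard dynamics, arXiv:2611.16238.
\bibitem{THG} A. B. Taylor, J. M. Hendrickx and F. Glineur, Exact worst-case performance of first-order methods for composite convex optimization, SIAM J. Optim. 27 (2017), 1283--1313.
\bibitem{WSZQ} H. Wang, J. Sun, H. Zhang and X. Qian, A novel up to fourth-order equilibria-preserving and energy-stable exponential Runge--Kutta framework for gradient flows, CSIAM Trans. Appl. Math. 6 (2025), 106--147.
\bibitem{Wells} J. C. Wells, Differentiable functions on Banach spaces with Lipschitz derivatives, J. Differential Geom. 8 (1973), 135--152.
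\end{thebibliography}

\end{document}
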